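\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\title[A Liouville theorem for stable solutions]{A short proof of a Liouville theorem for stable solutions with sign-changing nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Wang, Wei and Wu proved that bounded stable solutions of $-\Delta u=f(u)$ in $\R^n$ are constant, provided that this is true for $n=1$ and that $f$ has finitely many zeros, subject to a nondegeneracy condition. We give a short proof of their theorem by maximizing one weighted integral over a compact family of stable solutions. No decay estimate, iteration or energy growth bound is needed. The proof also shows that the nondegeneracy condition can be weakened to a sign condition.
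\end{abstract}

\maketitle

\section{Introduction}
This note concerns bounded solutions $u\in C^2(\R^n)$ of the semilinear equation
\begin{equation}\label{eqn}
-\Delta u=f(u)\quad\text{in}\quad\R^{n},
\end{equation}
with $f\in C^1(\R)$. Such a solution is called stable when
\begin{equation}\label{stability}
\int_{\R^{n}}f'(u)\psi^{2}\leq\int_{\R^n}|\nabla\psi|^{2}\quad\text{for all}\quad\psi\in C_{0}^{\infty}(\R^{n}).
\end{equation}
Much of the work on these solutions is guided by a conjecture of Dancer \cite{Dancer}, which we quote in the range of dimensions given in \cite{LWWW}.

\begin{conjecture}
For $n\leq 8$, a bounded stable solution of \eqref{eqn} depends, after a rotation, on at most one variable.
\end{conjecture}

Dancer studied low dimensions in \cite{Dancer2005}. For $n\leq 10$, bounded stable solutions are known to be constant if they are radial (Cabr\'e and Capella \cite{CC}, Villegas \cite{Villegas}) or if $f\geq0$ (Dupaigne and Farina \cite{DF}). For the Allen--Cahn nonlinearity $f(u)=u-u^3$, the question is the stable form of De Giorgi's conjecture. In that case Pacard and Wei \cite{PW} found counterexamples at the endpoint $n=8$, while the recent preprints \cite{CFFFS,LLWWWW} give a positive answer for $n=3$.

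Liu, Wang, Wei and Wu \cite{LWWW} treated, in all dimensions, sign-changing nonlinearities that have no transition layer of Allen--Cahn type. Call $a$ a \emph{stable zero} of $f$ if $f(a)=0$ and $f'(a)\leq0$. Their hypotheses are the following.
\begin{description}
\item[(H1)] The function $f$ has only finitely many zeros.

\item[(H2)] There are $c_0,\varepsilon_0>0$ and $1\leq p<p^*(n)$ such that, at each stable zero $a$,
\[c_0^{-1}|t|^{p+1}\leq -tf(a+t)\leq c_0|t|^{p+1}\quad\text{for}\quad |t|<\varepsilon_0,\]
where $p^*(n)=+\infty$ for $n\leq3$ and $p^*(n)=\frac{n(n-2)+4}{n(n-2)-4}$ for $n\geq4$.

\item[(H3)] Every bounded stable solution of $-g''=f(g)$ in $\R$ is constant.
\end{description}

\begin{theorem}[{\cite[Theorem 1.4]{LWWW}}]\label{known}
If $f$ satisfies {\bf (H1)}, {\bf (H2)} and {\bf (H3)}, then all bounded stable solutions of \eqref{eqn} are constant.
\end{theorem}

The only proof we know of is the original one. It splits $\R^n$ into good and bad cubes and counts the bad ones by means of stability. Decay of $|\nabla u|$ away from them is obtained from the Keller--Osserman theory and a doubling lemma. An iteration then lowers the growth of the energy from $R^n$ to $R^2$, which is where $p<p^*(n)$ is needed, and a logarithmic cut-off completes the argument.

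We give a proof that needs none of these steps. It uses only the following consequence of {\bf (H2)}.
\begin{description}
\item[(H2$'$)] At each stable zero $a$, one has $tf(a+t)\leq0$ for all small $|t|$.
\end{description}

\begin{theorem}\label{main}
Let $n\geq1$. If $f$ satisfies {\bf (H1)}, {\bf (H2$'$)} and {\bf (H3)}, then all bounded stable solutions of \eqref{eqn} are constant.
\end{theorem}

This contains Theorem \ref{known}. It also settles the question of the optimal upper bound on $p$, which was raised in \cite{LWWW}.

\begin{corollary}
Theorem \ref{known} remains true if any $p\geq1$ is allowed in {\bf (H2)}.
\end{corollary}

\begin{remark}
Of the four sign patterns that $f$ can have around an isolated zero, {\bf (H2$'$)} admits one. For $n\geq11$, none of the other three can be admitted. Indeed, for large $p$ the equation $-\Delta U=U^p$ has a positive bounded stable solution \cite[Theorem 1]{Farina}. So $U$ or $-U$ is a nonconstant stable solution for each of $f(t)=|t|^p$, $-|t|^p$ and $|t|^{p-1}t$, although these functions satisfy {\bf (H1)} and {\bf (H3)}.
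\end{remark}

As in \cite{LWWW}, we use the inequality of Sternberg and Zumbrun \cite{SZ}. Where $\nabla u\neq0$, put
\begin{equation}\label{defB}
|B(u)|^2:=|\nabla^2u|^2-|\nabla|\nabla u||^2=|\nabla u|^2\,\Big|\nabla\frac{\nabla u}{|\nabla u|}\Big|^2,
\end{equation}
and put $|B(u)|^2:=0$ elsewhere. Then, for every stable solution $u$ and every compactly supported Lipschitz function $\phi$,
\begin{equation}\label{SZ}
\int_{\R^n}|B(u)|^2\phi^2\leq\int_{\R^n}|\nabla u|^2|\nabla\phi|^2.
\end{equation}
(To derive this, test $-\Delta\partial_iu=f'(u)\partial_iu$ with $\phi^2\partial_iu$, sum over $i$, and insert the resulting expression for $\int f'(u)|\nabla u|^2\phi^2$ into \eqref{stability} with $\psi=|\nabla u|\phi$.) The only other tools, both also used in \cite{LWWW}, are interior elliptic estimates \cite{GT} and unique continuation \cite[Section 17.2]{Hormander}: if $w\in W^{2,2}_{\rm loc}(\R^n)$ satisfies $|\Delta w|\leq C|w|$ and vanishes on a ball, then $w\equiv0$.

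The idea of the proof is as follows. Let $G\geq0$ be a function that equals $\frac12(t-a)^2$ near each stable zero $a$. By {\bf (H2$'$)}, $\Delta G(u)\geq|\nabla u|^2$ wherever $u$ is close to a stable zero. By {\bf (H3)}, the error in this inequality at the other points is controlled by a local integral of $|B(u)|^2$. After averaging against a slowly decaying exponential, \eqref{SZ} absorbs the error. The average of $G(u)$ is thus a strictly subharmonic function of the center of the weight, unless $u$ is constant. So a solution that maximizes this average is constant, and the maximum is zero.

The way {\bf (H3)} is used, through compactness and unique continuation, is taken from \cite[Lemma 2.2]{LWWW}; we prove what we need in Lemma \ref{flat} and Proposition \ref{local}. The subharmonicity of $|u-a|$ where $u$ is near a stable zero $a$ was also used in \cite{LWWW}. Maximizing over a compact translation invariant family of solutions is familiar from proofs of Modica's gradient bound, see \cite{CGS,FV}, and exponential weights are a standard device. What is new here is the weighted inequality \eqref{key} and its use at a maximizer.

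{\bf Notation.} We write $Q(x)=x+(-\frac12,\frac12)^n$ for the unit cube with center $x$. The expression $\Delta G(v)$ means the Laplacian of the composition $G\circ v$.

\section{Proof of Theorem \ref{main}}
Fix a bounded stable solution $u$, and let $M=\sup|u|$. We work with the family
\[\K=\{v\in C^2(\R^n):\ v\text{ is a stable solution of \eqref{eqn} and }|v|\leq M\},\]
which contains $u$ and is invariant under translations. Interior gradient and Schauder estimates give
\begin{equation}\label{bounds}
\sup_{v\in\K}\|v\|_{C^{2,1/2}(\R^n)}<\infty.
\end{equation}
Since \eqref{eqn} and \eqref{stability} pass to limits in $C^2_{\rm loc}(\R^n)$, the family $\K$ is compact in this topology.

Let $Z$ be the finite set of stable zeros. Any constant in $\K$ belongs to $Z$, as one sees by using $\psi(x/R)$ in \eqref{stability} and letting $R\to\infty$.

\begin{lemma}\label{flat}
If $v\in\K$ and $\int_{Q(0)}|B(v)|^2=0$, then $v\equiv a$ for some $a\in Z$.
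\end{lemma}
\begin{proof}
On some ball, $\nabla v$ is parallel to a fixed unit vector $e$. This is trivial if $\nabla v\equiv0$ in $Q(0)$. Otherwise take a ball in $Q(0)$ on which $\nabla v\neq0$; there $\nabla v/|\nabla v|$ is constant by \eqref{defB}.

For $\tau\perp e$, the function $w=\tau\cdot\nabla v$ vanishes on this ball and solves $-\Delta w=f'(v)w$ in $\R^n$. By unique continuation $w\equiv0$. Hence $v(x)=g(x\cdot e)$, where $g$ is bounded and $-g''=f(g)$. The solution $g$ is stable in $\R$: use $\psi(x)=\xi(x\cdot e)\eta(x'/R)$ in \eqref{stability}, with $x'$ the projection of $x$ on $e^\perp$, divide by $R^{n-1}$, and let $R\to\infty$. By {\bf (H3)}, $v$ is constant, and so its value lies in $Z$.
\end{proof}

By {\bf (H1)} and {\bf (H2$'$)}, we can choose open intervals $I_a\ni a$, for $a\in Z$, with disjoint closures and with $(t-a)f(t)\leq0$ on $I_a$. Fix a smooth function $G:\R\to[0,\infty)$ such that
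\[G(t)=\tfrac12(t-a)^2\quad\text{on each }I_a,\qquad G>0\quad\text{on }\R\setminus Z.\]
(If $Z$ is empty, take $G\equiv1$.)

\begin{proposition}\label{local}
There is a constant $C_0>0$ such that, for all $v\in\K$ and $x\in\R^n$,
\begin{equation}\label{pointwise}
|\nabla v(x)|^2-\Delta G(v)(x)\leq C_0\int_{Q(x)}|B(v)|^2.
\end{equation}
\end{proposition}
\begin{proof}
By translation invariance we may take $x=0$. If $v(0)\in I_a$ for some $a\in Z$, then the left hand side equals $(v(0)-a)f(v(0))\leq0$, and \eqref{pointwise} holds.

The remaining $v$ form a compact subset $\K'$ of $\K$, which we may assume to be nonempty. By \eqref{bounds}, the left hand side of \eqref{pointwise} is bounded on $\K'$. It therefore suffices to show that $D(v):=\int_{Q(0)}|B(v)|^2$ has a positive minimum on $\K'$.

If $v_k\to v$ in $C^2_{\rm loc}$, then $|B(v)|^2\leq\liminf_k|B(v_k)|^2$ at every point, because there is convergence where $\nabla v\neq0$, and $|B(v)|^2=0$ elsewhere. By Fatou's lemma $D$ is lower semicontinuous, so it attains its minimum on $\K'$. Since $v(0)\notin Z$ for $v\in\K'$, Lemma \ref{flat} shows that this minimum is positive.
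\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\lambda\in(0,1)$ with $C_0e^{\sqrt n}\lambda^2\leq\frac12$, and let $\phi(x)=e^{-\lambda|x|}$. Applying \eqref{SZ} to $(\phi-\delta)_+$ and letting $\delta\downarrow0$, we get
\[\int_{\R^n}|B(v)|^2\phi^2\leq\lambda^2\int_{\R^n}|\nabla v|^2\phi^2\quad\text{for all}\quad v\in\K.\]
Multiply \eqref{pointwise} by $\phi^2$ and integrate; all the integrals are finite by \eqref{bounds}. Since $\int_{Q(y)}\phi^2\leq e^{\sqrt n}\phi(y)^2$ for every $y$, Fubini's theorem gives
\[\int_{\R^n}\big(|\nabla v|^2-\Delta G(v)\big)\phi^2\leq C_0e^{\sqrt n}\int_{\R^n}|B(v)|^2\phi^2\leq\frac12\int_{\R^n}|\nabla v|^2\phi^2.\]
That is,
\begin{equation}\label{key}
\int_{\R^n}\phi^2\,\Delta G(v)\geq\frac12\int_{\R^n}|\nabla v|^2\phi^2\quad\text{for all}\quad v\in\K.
\end{equation}

By dominated convergence, the functional
\[J(v)=\int_{\R^n}G(v)\phi^2\]
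is continuous on the compact set $\K$. Let $v_*$ be a maximizer. All translates of $v_*$ lie in $\K$, so the function
\[h(y)=\int_{\R^n}G(v_*(x+y))\,\phi(x)^2\,dx\]
has a maximum at $y=0$. By \eqref{bounds} we may differentiate twice under the integral sign, and \eqref{key} yields
\[0\geq\Delta h(0)=\int_{\R^n}\phi^2\,\Delta G(v_*)\geq\frac12\int_{\R^n}|\nabla v_*|^2\phi^2.\]
Thus $v_*$ is a constant, which must belong to $Z$. It follows that $0\leq J(u)\leq J(v_*)=0$, and so $G(u)\equiv0$. The continuous function $u$ therefore takes its values in the finite set $Z$, and hence is constant.
\end{proof}

\end{document}
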